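\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On the scarcity of alternating knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman proved that the proportion of alternating knots among prime knots with $n$ crossings decays exponentially. We give a short proof that needs neither the flyping theorem nor a pattern theorem. We tie alternating knots together along a tree, and read the tree back from the homology of a double branched cover. The proof shows that alternating knots are exponentially outnumbered by prime adequate satellite knots alone.
\end{abstract}

\maketitle

In 1998 Sundberg and Thistlethwaite~\cite{ST} used the flyping theorem of Menasco and Thistlethwaite~\cite{MT} to compute the growth rate of the number of prime alternating links, and Thistlethwaite~\cite{Th98} showed that these links are exponentially scarce. On the evidence of their tables, Hoste, Thistlethwaite and Weeks~\cite{HTW} suggested that the same scarcity holds for knots, where no exact enumeration is available. Chapman~\cite{Ch} confirmed this twenty years later.

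\begin{theorem}[Chapman]\label{thm:rare}
Let $P_n$ be the number of prime knot types with crossing number $n$, and let $A_n$ be the number of these that are alternating. There is a constant $\theta<1$ such that $A_n\le\theta^nP_n$ for all large $n$. The same holds when composite knots are admitted in both counts.
\end{theorem}

Chapman's proof, the only earlier one we know, puts alternating tangles into a normal form under flypes and proves that their growth rate exists. It then applies a general pattern theorem~\cite{Ch17} to find linearly many copies of a fixed tangle. These are exchanged for nonalternating tangles, and the results are distinguished by a flyping theorem for a class of nonalternating diagrams. We replace all of these steps with one construction, which gives a stronger statement.

\begin{theorem}\label{thm:gap}
Let $S_n$ be the number of prime adequate satellite knot types with crossing number $n$. Then
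\[
\liminf_{n\to\infty}S_n^{1/n}\;>\;\alpha:=\limsup_{n\to\infty}A_n^{1/n}.
\]
\end{theorem}

The idea is to attach small knots to a large alternating knot at a few of its crossings, in such a way that the result remembers which crossings were used. Each attachment costs $20$ crossings. If the attachments are sparse enough, the choice of their positions is worth more than this cost.

Several ingredients come from earlier work. Trading positions against size is the mechanism behind Kesten's pattern theorem~\cite{Ke}, and so behind~\cite{Ch}. Malyutin~\cite{Ma} tied two parallel strands into a figure-eight knot, and recovered the original knot by untying them, in his work on the genericity of hyperbolic knots; see also~\cite{BM}. The local computation in Lemma~\ref{lem:join} is that of Lickorish and Thistlethwaite~\cite{LT}. Lemma~\ref{lem:classes} is a variant of the injectivity of the Abel--Jacobi map of a graph~\cite{BHN}, and is related to the generalized Kauffman--Harary theorem~\cite{BGMMP}. What we add is a way of attaching knots that keeps the crossing number known and leaves a homological record of the positions.

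\section{Definitions}\label{sec:definitions}

A \emph{knot type} is a pair $(S^3,K)$ up to homeomorphism, so we ignore orientations and identify mirror images. Other conventions change the counts by a factor of at most four. Diagrams lie on the sphere and are oriented. We write $E(K)$ for the exterior of $K$.

The \emph{$A$-state} and \emph{$B$-state} of a diagram are the systems of circles obtained by giving all crossings the $A$-smoothing or all the $B$-smoothing. At a positive crossing, the $A$-smoothing is the one that respects the orientation. A diagram is \emph{adequate} if, in both states, the two arcs replacing any crossing lie on different circles. Reduced alternating diagrams are adequate, and an adequate diagram has the least number of crossings for its knot type~\cite{Th88}.

A \emph{twist} is a maximal row of bigons, or a crossing that meets no bigon. A diagram is \emph{twist-reduced} if any two crossings that form parallel edges of a checkerboard graph lie in the same twist. Every prime alternating knot has a prime reduced alternating diagram that is twist-reduced~\cite[\S3]{La}. By Menasco~\cite{Me}, a prime reduced alternating diagram represents a prime knot, and this knot is hyperbolic unless it is a $(2,m)$-torus knot.

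Let $H(K)$ be the first homology group of the double cover of $S^3$ branched over $K$. A loop that links $K$ an even number of times has two lifts, with opposite homology classes, so it has a \emph{class} in $H(K)$ defined up to sign. Fox colorings compute these classes (see~\cite{Pz}). Form the abelian group generated by the arcs of a diagram, with a relation $2a=b+c$ for each crossing with over-arc $a$ and under-arcs $b,c$. Then $H(K)$ is the subgroup generated by differences of arcs, and a loop around two adjacent strands, lying on arcs $a$ and $b$, has class $\pm(a-b)$. The \emph{class of a crossing} $x$ with over-arc $a$ and under-arcs $b,c$ is
\[
d_x=\pm(a-b)=\pm(a-c).
\]

If $X\subset E(K)$ is homeomorphic to a knot exterior, its \emph{winding number} is the nonnegative generator of the image of $H_1(X)\to H_1(E(K))=\Z$. We use two standard facts about tori in knot exteriors~\cite{JS,Jo}; see~\cite{Bu,NS} for expositions.

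\begin{enumerate}
\item[(J1)] There is a family of disjoint incompressible tori cutting $E(K)$ into atoroidal and Seifert fibered \emph{pieces}, and a minimal such family is unique up to isotopy. Every essential annulus can be isotoped off it. From now on, pieces are those of the minimal family.
\item[(J2)] If $K$ is a connected sum of two or more hyperbolic knots $K_v$, then the pieces are the exteriors $E(K_v)$, each with winding number $1$, and one Seifert piece whose fibers are meridians of $K$ and of the $K_v$.
\end{enumerate}

In case (J2) the branched cover is also a connected sum, so
\begin{equation}\label{eq:split}
H(K)=\bigoplus_v H(K_v).
\end{equation}
The subgroup $H(K_v)$ is generated by loops in the preimage of the piece $E(K_v)$. By (J1), the splitting~\eqref{eq:split} therefore does not depend on the choice of decomposing spheres, and homeomorphisms respect it.

Call a copy of the figure-eight knot exterior in $E(K)$ a \emph{tie} if its winding number is $2$. We record a consequence of (J1).

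\begin{enumerate}
\item[(J3)] Disjoint ties can all be taken to be pieces of $E(K)$.
\end{enumerate}

Indeed, the complement in $S^3$ of a tie $X$ is a solid torus whose meridian links $K$ twice, so $\partial X$ is incompressible and not boundary parallel in $E(K)$. Cut $E(K)$ along the boundaries of the ties, decompose the remainder, and discard redundant tori. No tie is lost, since a Seifert piece cannot contain the hyperbolic manifold $X$, and in an atoroidal piece $\partial X$ is boundary parallel.

\section{Results}\label{sec:results}

\subsection{Telling crossings apart}

We first show that most alternating knots have many crossings with different classes, and that symmetries confuse few of them.

\begin{lemma}\label{lem:classes}
In a reduced alternating diagram $D$ of a knot $K$, every crossing has nonzero class. If $D$ is twist-reduced, then crossings in different twists have different classes, even up to sign.
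\end{lemma}

\begin{proof}
Since $D$ alternates, we can color its regions so that every crossing, suitably rotated, has black regions to the north and south and its over-strand on the southwest--northeast diagonal. Let $G$ be the graph of black regions, whose edge set $\mathcal E$ is the set of crossings. Orient the edges, and view each crossing with its edge pointing north. Let $Z,B\subset\Z^{\mathcal E}$ be the lattices of cycles and cuts of $G$, and put $Q=\Z^{\mathcal E}/(Z+B)$.

The cycles of $G$ and of its dual vanish in $Q$. So there is a $Q$-valued function $p$ on the regions with
\[
p(\text{north})-p(\text{south})=x=p(\text{west})-p(\text{east})
\]
at each crossing $x$. Label each edge of $D$ with the sum of the values of $p$ on its two sides. At $x$ the two over-edges get the same label $a$, and the under-edges get $a+x$ and $a-x$. Thus the labels satisfy the Fox relations, and define a homomorphism $H(K)\to Q$ taking $d_x$ to $\pm x$.

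The lattices $Z$ and $B$ are orthogonal. Since $D$ is reduced, $G$ has no loops or bridges, so their nonzero vectors have squared length at least $2$. Hence $x\notin Z+B$. For $y\ne x$, the vector $x\pm y$ can lie in $Z+B$ only by lying in $Z$ or in $B$. In that case $x$ and $y$ are parallel edges of $G$ or of its dual.
\end{proof}

An \emph{$m$-block} is a reduced alternating $m$-crossing diagram of a hyperbolic knot that has at least $m/40$ positive crossings whose classes are distinct up to sign. Let $B_m$ be the number of knot types that have an $m$-block.

\begin{lemma}\label{lem:blocks}
We have $2\le\alpha\le25$ and $\limsup_m B_m^{1/m}=\alpha$.
\end{lemma}

\begin{proof}
Ernst and Sumners~\cite{ES} showed that the number of two-bridge knots with $m$ crossings has growth rate $2$. These knots are prime and alternating, so $\alpha\ge2$.

Set aside the $(2,m)$-torus knot, and choose a twist-reduced diagram as in Section~\ref{sec:definitions} for every other knot counted by $A_m$. If there are $t$ twists, collapsing them gives a $4$-valent planar map with $t$ vertices, and there are at most $12^t$ such maps~\cite{Tu}. The knot type is determined by the map, the axes of the twists ($2^t$ choices) and their lengths (at most $\binom mt$ choices). So at most $24^t\binom mt$ knots have $t$ twists. Letting the term $t=0$ count the torus knot, we get $A_m\le25^m$.

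If $t>m/20$, pick one crossing from each twist. After passing to the mirror image if necessary, at least half of them are positive, and by Lemma~\ref{lem:classes} the diagram is an $m$-block. Therefore
\[
0\le A_m-B_m\le\sum_{t\le m/20}24^t\binom mt\le48^{m/20}\sum_t2^{-t}\binom mt=\Bigl(\tfrac32\cdot48^{1/20}\Bigr)^m<1.9^m .
\]
Since $\alpha\ge2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sym}
There is a constant $c$ such that, for every hyperbolic alternating knot $K$ with $m$ crossings, the homeomorphisms of $(S^3,K)$ induce at most $cm$ permutations of $H(K)/{\pm}$.
\end{lemma}

\begin{proof}
The permutation depends only on the homotopy class of the restriction to $S^3\setminus K$. By Mostow--Prasad rigidity~\cite{Pr}, this class contains an isometry. The volume of $S^3\setminus K$ is less than $17m$~\cite[Theorem~1]{La}. The volume of its quotient by the isometry group is at least a universal positive constant, as is that of every cusped hyperbolic $3$-orbifold~\cite{Mey}. The order of the group is the ratio of the two volumes.
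\end{proof}

\subsection{Trees of alternating knots}

Let $x$ and $y$ be positive crossings of knot diagrams $D$ and $D'$. Let $g$ and $g'$ be the over-edges leaving $x$ and $y$. Let $e$ be the under-edge entering $x$, and $e'$ the under-edge leaving $y$. Place the diagrams side by side, with the corner between $e$ and $g$ facing the corner between $e'$ and $g'$, as in Figure~\ref{fig:join}. Then $e,e'$ run in opposite directions and $g,g'$ run in the same direction. The \emph{join} of $D$ and $D'$ at $x$ and $y$ is formed in two steps.

\begin{enumerate}
\item Take the connected sum along $e$ and $e'$, so that one arc runs from under $y$ to under $x$.
\item Replace the parallel strands $g,g'$ with two parallel copies of the standard figure-eight diagram, cut open along an edge. This adds $16$ crossings.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,>=stealth,
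  lower/.style={thick,rounded corners=4pt},
  upper/.style={thick,rounded corners=4pt,preaction={draw=white,line width=5pt,-}}]
\draw[lower,->] (-.25,-1.7)--(-.25,-.75)--(-1.6,.6);
\draw[lower,->] (1.6,.6)--(.25,-.75)--(.25,-1.7);
\draw[upper,->] (-1.6,-.6)--(-.25,.75)--(-.25,2.3);
\draw[upper,->] (1.6,-.6)--(.25,.75)--(.25,2.3);
\node at (-1.45,0) {$x$};  \node at (1.45,0) {$y$};
\node at (-.6,1.3) {$g$};  \node at (.65,1.35) {$g'$};
\node at (-.6,-1.3) {$e$}; \node at (.65,-1.25) {$e'$};
\node at (-2.3,0) {$D$};   \node at (2.3,0) {$D'$};
\draw[->] (3.2,0)--(4.2,0);
\begin{scope}[xshift=6.6cm]
\draw[lower,->] (1.6,.6)--(.25,-.75)--(-.25,-.75)--(-1.6,.6);
\draw[lower,->] (-.25,-1.7)--(-.25,-1.15)--(.25,-1.15)--(.25,-1.7);
\draw[upper,->] (-1.6,-.6)--(-.25,.75)--(-.25,2.3);
\draw[upper,->] (1.6,-.6)--(.25,.75)--(.25,2.3);
\draw[thick,fill=white] (-.6,1.1) rectangle (.6,1.8);
\node at (0,1.45) {$4_1$};
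\node at (-1.45,0) {$x$};  \node at (1.45,0) {$y$};
\end{scope}
\end{tikzpicture}
\caption{The join. The box contains the doubled figure-eight diagram.}
\label{fig:join}
\end{figure}

\begin{lemma}\label{lem:join}
A join of adequate diagrams is adequate.
\end{lemma}

\begin{proof}
In either state, step (1) merges the circle through $e$ with the circle through $e'$ and changes nothing else. So the sum is adequate. Moreover, $g$ and $g'$ can end up on one circle only if $g$ shared a circle with $e$ and $g'$ shared a circle with $e'$. The $A$-smoothing of $y$ puts $e'$ and $g'$ on different arcs, and the $B$-smoothing of $x$ puts $e$ and $g$ on different arcs. By adequacy of $D'$ and $D$, the strands $g$ and $g'$ therefore lie on different circles in both states of the sum.

Each state of the doubled figure-eight diagram is the double of the corresponding state of the opened diagram. It consists of closed circles and two strands that continue $g$ and $g'$. A doubled crossing smooths to four parallel arcs, and each of its four crossings lies between two neighboring arcs. These belong either to the two copies of one component or, since the figure-eight diagram is adequate, to copies of two different components. So each new crossing lies between different circles. The old crossings are unaffected.
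\end{proof}

Let $C$ be a small loop around $g$ and $g'$ after step (1). It links the connected sum twice. The figure-eight diagram has writhe zero, so step (2) amounts to replacing a solid torus neighborhood of $C$ with a figure-eight exterior $X$. The longitude of $X$ is glued to the meridian of $C$, and the meridian of $X$ to the longitude of $C$. Thus $X$ is a tie, and Dehn filling $\partial X$ along its longitude, in place of $X$, undoes step (2).

A \emph{decorated tree} $T$ is a finite tree, with at least one edge, carrying the following data. Each vertex $v$ has a reduced alternating diagram $D_v$ of a hyperbolic knot $K_v$. Each edge $j$ at $v$ has a positive crossing $x(v,j)$ of $D_v$, and no crossing is used twice. For every edge $j=uv$, with its ends in either order, perform the join at $x(u,j)$ and $x(v,j)$. Call the resulting knot $K_T$.

\begin{proposition}\label{prop:tree}
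Let $T$ and $T'$ be decorated trees.
\begin{enumerate}
\item[(a)] The knot $K_T$ is a prime adequate satellite knot. Its crossing number is the total number of crossings in the $D_v$, plus $16$ for each edge of $T$.
\item[(b)] If $K_T$ and $K_{T'}$ have the same type, there is an isomorphism of trees $T\to T'$, written $v\mapsto v'$ and $j\mapsto j'$, and for each $v$ a homeomorphism $(S^3,K_v)\to(S^3,K_{v'})$ taking $\pm d_{x(v,j)}$ to $\pm d_{x(v',j')}$ for all edges $j$ at $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the connected sum of the $K_v$ obtained by omitting step (2) from every join. Let $C_j$ and $X_j$ be the loop and the tie of the edge $j$. Removing the $X_j$ from $E(K_T)$, or neighborhoods of the $C_j$ from $E(K)$, leaves the same manifold $Y$.

Consider an edge $j=uv$. In the diagram of $K$, write $e$ for the arc joining its two crossings and $g,g'$ for their over-arcs. Then $C_j$ has class $\pm\bigl((g-e)-(g'-e)\bigr)$, that is,
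\begin{equation}\label{eq:edge}
[C_j]=\pm d_{x(u,j)}\pm d_{x(v,j)}\in H(K_u)\oplus H(K_v).
\end{equation}
Both terms are nonzero by Lemma~\ref{lem:classes}.

(a) Adequacy, and hence the crossing number, follow from Lemma~\ref{lem:join} by induction. By (J3) the $X_j$ are pieces of $E(K_T)$, so $K_T$ is a satellite.

Suppose that a sphere decomposes $K_T$ as a sum of two nontrivial knots. By (J1) we may assume that it misses the $X_j$. It is then also a sphere meeting $K$ twice and missing the $C_j$. It divides the summands $K_v$ between its two sides, and splits~\eqref{eq:split} accordingly. The class of a loop on one side involves only the summands on that side. By~\eqref{eq:edge}, the summands at both ends of $j$ lie on the same side as $C_j$. As $T$ is connected, all summands and all loops $C_j$ lie on one side. The other side is a ball with an unknotted arc, and step (2) does not alter it. This is a contradiction, so $K_T$ is prime.

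(b) We claim that the $X_j$ are the only pieces of $E(K_T)$ that are ties. Any other would lie in $Y\subset E(K)$. Linking numbers with $K_T$ and with $K$ agree on $H_1(Y)$, since both are $1$ on the meridian of the knot and $0$ on the meridians of the $C_j$. So it would be a tie in $E(K)$, and by (J3) a piece of $E(K)$. This contradicts (J2).

By (J1), a homeomorphism $(S^3,K_T)\to(S^3,K_{T'})$ can now be isotoped to carry the ties $X_j$ onto the ties $X_{j'}$ of $T'$. It preserves their longitudes, which are the slopes that are null-homologous in the ties. Filling along these gives a homeomorphism $(S^3,K)\to(S^3,K')$, where $K'$ is the connected sum for $T'$, taking $\pm[C_j]$ to $\pm[C_{j'}]$. After a further isotopy it carries each piece $E(K_v)$ to a piece $E(K_{v'})$, and it preserves meridians by (J2). It thus induces homeomorphisms $(S^3,K_v)\to(S^3,K_{v'})$ compatible with~\eqref{eq:split}. Comparing the components of~\eqref{eq:edge} shows that $j'$ joins $u'$ to $v'$, and that $\pm d_{x(v,j)}$ goes to $\pm d_{x(v',j')}$.
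\end{proof}

\subsection{The scarcity of alternating knots}

It remains to count decorated trees of one shape: a path of blocks, with figure-eight knots attached as leaves.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an integer $L\ge2\alpha^{20}$. With $c$ as in Lemma~\ref{lem:sym}, put
\[
k=\Bigl\lfloor\frac m{50L}\Bigr\rfloor,\qquad M=m+16+20k,\qquad W=\frac{B_mL^k}{cm}.
\]
Then
\[
\frac W{\alpha^M}\ \ge\ \frac{B_m}{\alpha^m}\cdot\frac{2^k}{c\,\alpha^{16}m}.
\]
By Lemma~\ref{lem:blocks}, the $m$th root of the right side has upper limit $2^{1/(50L)}>1$. So we can fix an $m\ge400$ with $W>\alpha^M$.

Choose one $m$-block for each of the $B_m$ knot types. Since $kL+2\le m/40$, we can mark in each block $kL+2$ positive crossings whose classes are distinct up to sign. Reserve two of them, and call the other $kL$ \emph{sites}.

Given $n>m+M$, write $n=q+rM$ with $m<q\le m+M$. Build a decorated tree from a path $v_0,v_1,\dots,v_r$ as follows. At $v_0$ place a fixed reduced alternating diagram of a hyperbolic $q$-crossing knot with a positive crossing, for example a twist knot. At each of $v_1,\dots,v_r$ place any of the chosen blocks, using its reserved crossings for the edges of the path. In each of these $r$ blocks select any $k$ sites, and at each selected site attach a leaf carrying the standard figure-eight diagram. The number of ways to select the blocks and sites is
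\[
\Bigl(B_m\binom{kL}{k}\Bigr)^r\ \ge\ (B_mL^k)^r .
\]
By Proposition~\ref{prop:tree}(a), each gives a prime adequate satellite knot with crossing number $q+r(m+16)+rk(4+16)=n$.

Suppose that two selections give the same knot type, and apply Proposition~\ref{prop:tree}(b). The knots at the vertices have crossing numbers $q>m>4$, so the isomorphism fixes $v_0$, preserves the path, and hence fixes every $v_i$. The two selections therefore use the same block at $v_i$. A homeomorphism of its knot takes the classes of the sites in the first selection to those in the second. Sites are determined by their classes, so by Lemma~\ref{lem:sym} the first selection leaves at most $cm$ possibilities for the second at each $v_i$.

Each knot type thus arises at most $(cm)^r$ times, and $S_n\ge W^r$. Since $r/n\to1/M$, we conclude that $\liminf_nS_n^{1/n}\ge W^{1/M}>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
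Let $A_n^*\ge A_n$ count all alternating knot types with crossing number $n$. Splitting a reduced alternating diagram into prime diagrams writes such a knot as a sum of prime alternating knots whose crossing numbers add up to $n$. Each prime type has at most four oriented forms, so $A_n^*$ is at most the coefficient of $z^n$ in
\[
\prod_{m\ge3}(1-z^m)^{-4A_m}.
\]
This product converges for $|z|<1/\alpha$, so $\limsup_n(A_n^*)^{1/n}\le\alpha$. By Theorem~\ref{thm:gap} we can choose $\alpha<a<b<\liminf_nS_n^{1/n}$. For all large $n$,
\[
A_n\le A_n^*\le a^n\le(a/b)^nS_n\le(a/b)^nP_n .
\]
This proves both assertions with $\theta=a/b$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof does not classify alternating diagrams. It uses one diagram for each knot, and needs only that the branched cover distinguishes a fixed fraction of the crossings. It does not need the growth rate of alternating knots to exist either, because blocks of a single size yield knots of every large crossing number.

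The argument does not describe a typical alternating knot, so it does not recover the pattern theorem of~\cite{Ch} or its consequences for subknots and slipknots. The constant $\theta$ that it gives is also very close to $1$.

\begin{thebibliography}{99}

\bibitem{BHN} R. Bacher, P. de la Harpe and T. Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

\bibitem{BGMMP} R. P. Bakshi, H. Guo, G. Montoya-Vega, S. Mukherjee and J. H. Przytycki, \emph{The generalized Kauffman--Harary conjecture is true}, arXiv:2301.02645.

\bibitem{BM} Y. Belousov and A. Malyutin, \emph{Hyperbolic knots are not generic}, arXiv:1908.06187.

\bibitem{Bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. \textbf{52} (2006), 319--359.

\bibitem{Ch17} H. Chapman, \emph{Asymptotic laws for random knot diagrams}, J. Phys. A \textbf{50} (2017), 225001.

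\bibitem{Ch} H. Chapman, \emph{On the structure and scarcity of alternating knots}, arXiv:1804.09780.

\bibitem{ES} C. Ernst and D. W. Sumners, \emph{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 303--315.

\bibitem{HTW} J. Hoste, M. Thistlethwaite and J. Weeks, \emph{The first 1,701,936 knots}, Math. Intelligencer \textbf{20} (1998), 33--48.

\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{La} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

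\bibitem{LT} W. B. R. Lickorish and M. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{Ma} A. Malyutin, \emph{On the question of genericity of hyperbolic knots}, arXiv:1612.03368.

\bibitem{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{MT} W. Menasco and M. Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. \textbf{138} (1993), 113--171.

\bibitem{Mey} R. Meyerhoff, \emph{The cusped hyperbolic $3$-orbifold of minimum volume}, Bull. Amer. Math. Soc. \textbf{13} (1985), 154--156.

\bibitem{NS} W. Neumann and G. Swarup, \emph{Canonical decompositions of $3$-manifolds}, Geom. Topol. \textbf{1} (1997), 21--40.

\bibitem{Pr} G. Prasad, \emph{Strong rigidity of $\mathbb{Q}$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

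\bibitem{Pz} J. H. Przytycki, \emph{$3$-coloring and other elementary invariants of knots}, Banach Center Publ. \textbf{42} (1998), 275--295.

\bibitem{ST} C. Sundberg and M. Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math. \textbf{182} (1998), 329--358.

\bibitem{Th88} M. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

\bibitem{Th98} M. Thistlethwaite, \emph{On the structure and scarcity of alternating links and tangles}, J. Knot Theory Ramifications \textbf{7} (1998), 981--1004.

\bibitem{Tu} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963), 249--271.

\end{thebibliography}

\end{document}
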